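\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{ddd}[prop]{Definition}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}

\newcommand{\A}{\mathcal A}
\newcommand{\Ai}{\mathcal A_{\infty}}
\newcommand{\Oi}{\hat\Omega_*}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\J}{\mathcal J}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Co}{\mathcal C}
\newcommand{\surg}{\mathcal S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ra}{\partial}
\newcommand{\aj}{\dagger}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\re}{Re}

\title[Higher $\rho$-invariants via a linear perturbation]
{Higher $\rho$-invariants\\ via a linear perturbation of the signature operator}
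\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Wahl's theorem that the noncommutative $\rho$-form of a
homotopy equivalence descends to the surgery structure set, and that its variation
under the action of the $L$-group is the Chern character of an index map. We perturb
the signature operator by a term which is real-linear in the pullback of forms and
leaves the Hodge duality unchanged. An estimate of Lichnerowicz type makes the
perturbed operator invertible, on closed manifolds and on manifolds with cylindrical
ends alike. The resulting invariants are shown to equal the original ones. We also
find that the averaging in their definition is unnecessary and that the $\rho$-form
of the identity is zero.
\end{abstract}

\maketitle

\section{Introduction}

On a closed spin manifold with positive scalar curvature the Dirac operator is
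invertible, so Lott's higher $\rho$-form \cite{lo} is defined. Leichtnam and Piazza
\cite{lp} showed that it is a bordism invariant of the metric. The reason is that the
Lichnerowicz formula also applies on a bordism with cylindrical ends. The index
vanishes there, and the higher Atiyah--Patodi--Singer theorem equates the
contributions of the two ends.

The counterpart in surgery theory is due to Wahl \cite{wa}. Let $N$ be a closed
connected oriented manifold of odd dimension $n\ge5$ with fundamental group $\Gamma$,
and let $\A$ be a unital $C^*$-algebra with a unital $*$-homomorphism
$\mathbb C\Gamma\to\A$. Wahl attaches to a homotopy equivalence $f\colon M\to N$ an
element $\rho(f)$ of a space $\Q$ of delocalized noncommutative differential forms.
Her main theorem \cite[Cor.~8.7 and Theorem 9.1]{wa} says that $\rho$ induces a map
$\rho^{\surg}$ on the structure set, that an Atiyah--Patodi--Singer index induces a
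map $\sign^L$ on the $L$-group, and that the square
$$\xymatrix{
L_{n+1}(\Z\Gamma)\ar[r]\ar[d]_{-\sign^L} & \surg(N)\ar[d]^{\rho^{\surg}}\\
K_0(\A)\otimes\Z[\frac12]\ar[r]^-{\ch} & \Q}$$
commutes in the sense that $\rho^{\surg}(a\cdot x)-\rho^{\surg}(x)=-\ch\sign^L(a)$.
We reprove this theorem, for the same invariants and in the same generality
(Cor.~\ref{structure} and Theorem \ref{main}). As in \cite{wa}, $\rho$-forms are
considered in odd dimensions only. The product formula of \cite[\S6]{wa} is a separate
result, which we neither use nor treat.

The difficulty is that the signature operator on $N\sqcup M^{op}$ has to be perturbed
to become invertible. The perturbation in \cite{wa} goes back to Hilsum and Skandalis
\cite{hs}, with a spectral cutoff due to Piazza and Schick \cite{ps}. It replaces the
de Rham differential by that of a mapping cone, deforms the intersection form to match,
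and extracts a new scalar product and a new chirality operator by polar decomposition.
On a bordism, the invertible operator so obtained is not the one to which the index
theorem applies. In \cite[\S8]{wa} the two are connected by several homotopies, using
the noncommutative spectral flow and a relative index theorem.

The later index theoretic treatments \cite{ps2,ze} build on that argument. Another
approach, due to Higson and Roe \cite{hr} and developed in \cite{wxy}, uses controlled
Hilbert--Poincar\'e complexes and gives $\rho$-classes in $K$-theory. The two kinds of
$\rho$-classes are compared in \cite{lxy}, and the passage from $K$-theory to
noncommutative de Rham homology is the subject of \cite{psz}. See \cite{dgm} for a
recent treatment of homotopy equivalences by $KK$-bordisms.

Our proof follows the pattern of the positive scalar curvature case. Let $T$ be the
bounded version of $f^*$ from \cite{hs}, let $T^{\aj}$ be its adjoint for the
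intersection form of $N\sqcup M^{op}$, and let $\gamma$ be the parity operator on
forms. The operator
$$K=i\gamma(T+T^{\aj})$$
anticommutes with $d$, and $K^2$ is chain homotopic to $1$. Thus $b=d+\alpha K$ is not
a differential. Its ``curvature'' $b^2=\alpha^2K^2$ is, however, positive on forms of
small energy, and this makes
\begin{equation}\label{op}
b+b^*=d+d^*+\alpha(K+K^*)
\end{equation}
invertible for small $\alpha\neq0$. Since $K$ has the same symmetry as $d$ under the
given Hodge duality, nothing else has to be deformed. On a bordism, \eqref{op} differs
from the operator in the index theorem by a compactly supported term, so the index
vanishes.

This removes the spectral flow, the varying gradings and the Sobolev estimates for $T$
from the proof. We also do without the composition formula \cite[\S7]{wa} and without
cobordism invariance for perturbed operators. A polar decomposition occurs only in
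\S\ref{compare}, on closed manifolds, where we check that our invariants are those of
\cite{wa}. Apart from that identification the proof is independent of \S\ref{compare}.

The operator $T$, its properties and the idea of adding a small multiple of
$\gamma T^{\aj}$ to $d$ are from \cite{hs}. The overall plan, a vanishing theorem
followed by the index theorem and surgery, is Wahl's. What is new, to our knowledge, is
the operator \eqref{op} with its estimate and the comparison in \S\ref{compare}. Besides
basic elliptic theory over $C^*$-algebras we quote three results, all of which are also
inputs in \cite{wa}: the Atiyah--Patodi--Singer theorem for general Dirac operators
over $C^*$-algebras \cite{waaps}, the bordism invariance of the index on closed
manifolds, and Wall's geometric description of the $L$-groups. From \cite{wa} itself we
take only definitions.

\section{Preliminaries}
\label{prelim}

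Fix a group $\Gamma$, a unital $C^*$-algebra $\A$ and a unital $*$-homomorphism
$\pi\colon\mathbb C\Gamma\to\A$. Manifolds are smooth, compact, oriented and
Riemannian, with product metric near the boundary. Each manifold $X$ comes with a
$\Gamma$-covering $\tilde X$, hence with a flat hermitian bundle
$\F=\tilde X\times_\Gamma\A$. Maps and homotopies come with equivariant lifts, so they
pull back $\F$-valued forms. We write $X^{op}$ for $X$ with the opposite orientation.

Let $\hat X=X\cup([0,\infty)\times\ra X)$, with coordinate $x$ on the end. Let
$\Omega(X)$ be the pre-Hilbert $\A$-module of compactly supported smooth $\F$-valued
forms on $\hat X$. On it we have the differential $d$, the parity
$\gamma=(-1)^{\deg}$ and the chirality operator
$\tau=i^{\lfloor (m+1)/2\rfloor}c(\mathrm{vol})$, where $m=\dim X$ and
$c(\xi)=\xi\wedge{}-\iota(\xi)$. By \cite[Prop.~3.58]{bgv}, $\tau$ is a selfadjoint
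involution, and $\langle\omega,\tau\omega'\rangle$ equals
$\int\langle\omega\wedge\omega'\rangle$ up to a factor depending only on the degrees.
With the notation $S^{\aj}=\tau S^*\tau$,
\begin{equation}\label{signs}
d^{\aj}=(-1)^{m+1}d,\qquad \gamma^{\aj}=(-1)^m\gamma .
\end{equation}
The signature operator is $\D=d+d^*$, graded by $\tau$, if $m$ is even, and
$\D=\tau(d+d^*)$ if $m$ is odd. Its closure is regular and selfadjoint.

We call an operator between pre-Hilbert modules \emph{admissible} if it is bounded and
has an everywhere defined adjoint. For admissible chain maps of degree zero we write
$S\sim S'$ if $S-S'=dY+Yd$ with $Y$ admissible. This relation is compatible with sums,
compositions and $\aj$. All algebra below takes place on smooth forms.

By a map $F\colon W\to V$ we mean a smooth map that sends interior to interior and has
the form $\id\times\ra F$ in collars of the boundaries. It extends to a proper map
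$\hat W\to\hat V$. Maps of pairs and their homotopies can be deformed into this form.
Homotopy equivalences are understood to be orientation preserving homotopy equivalences
of pairs.

A \emph{family} is a smooth map $p\colon I\times W\to V$, with $I$ a compact cube, such
that the $p_t$ are maps in this sense for a common collar, together with a real
function $v\in C_c^\infty(\operatorname{int}I)$ of integral one. It is
\emph{submersive} if $p$ is a submersion. Following \cite{hs} we set
$$T_p=\int_I v(t)\,p_t^*\,dt\colon\ \Omega(V)\to\Omega(W^{op}) .$$
This chain map is the operator $T_v(p)$ of \cite[\S2]{wa}. For closed manifolds the next
lemma is due to Hilsum and Skandalis. We give a proof which includes the ends.

\begin{lem}\label{pullback}
Let $F\colon W\to V$ be a map.
\begin{enumerate}
\item There is a submersive family $p$ with $p_0=F$. The operator $T=T_p$ is
admissible, and up to $\sim$ it depends only on the homotopy class of $F$.
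\item If $F$ is a homotopy equivalence, then $T^{\aj}T\sim-1$ and $TT^{\aj}\sim-1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\Omega(I;W)$ be the pre-Hilbert module of forms on $\hat W$ depending smoothly
on $t\in I$, with compact support in $\operatorname{int}I\times\hat W$. Let $p$ be
submersive, and let $a$ be a smooth bundle map which vanishes near $\ra I$ and is
independent of $x$ on the end. Then
$$\Omega(V)\to\Omega(I;W),\qquad \omega\mapsto a\cdot(\omega\circ p)$$
is admissible. Indeed, a finite partition of unity, independent of $x$ on the end,
reduces this to the case of a coordinate projection $p$. There the operator is
$\omega\mapsto a\cdot(\omega\otimes1)$, and its adjoint is $a^*$ followed by integration
over the fibres. Hence $T_p$ is admissible.

If $(p^r)_{r\in[0,1]}$ is a smooth path of submersive families, then Cartan's formula
gives $\frac{d}{dr}T_{p^r}=dY_r+Y_rd$, where $Y_r$ is the integral over $I$ of an
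operator of the above type. The data depend smoothly on $r$, so $\int_0^1Y_r\,dr$ is
admissible and $T_{p^0}\sim T_{p^1}$.

Now let $(p^r)$ be any smooth path of families. Take a collar of $\ra V$ over which all
$p^r_t$ have product form. Choose vector fields $\xi_1,\dots,\xi_k$ on $V$ whose span
contains $TV$ outside this collar and the tangent spaces of the slices inside it, and
which near $\ra V$ are tangent to the slices and independent of $x$. Let $\varphi_z$ be
the time one flow of $\sum z_j\xi_j$. The map
$$\varphi p^r\colon(z,t,y)\mapsto\varphi_z(p^r(t,y))$$
is a submersion at $z=0$, and by compactness for $z$ in a small cube. Applied to $F$
alone this proves existence. If $p^0$ and $p^1$ are submersive, then so are the families
$\varphi_{sz}p^0$ and $\varphi_{sz}p^1$ for $s\in[0,1]$. Therefore
$$T_{p^0}\sim T_{\varphi p^0}\sim T_{\varphi p^1}\sim T_{p^1}.$$
Two families containing homotopic maps can be joined by a path once both are regarded as
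families over the product of their cubes. This proves (1).

(2) A composite of submersive families is submersive, and the constant family $\id$ is
submersive. So by (1) a homotopy inverse of $F$ yields a chain homotopy inverse $T'$ of
$T$.

Choose a real $w\in C_c^\infty(\operatorname{int}I)$ with $\int w^2=1$, and define
$P_r\colon\Omega(V)\to\Omega(I;W^{op})$ by
$$(P_r\omega)(s)=w(s)\int_I v(t)\,p_{(1-r)t+rs}^*\,\omega\,dt,\qquad r\in[0,1].$$
Each map $(s,t,y)\mapsto p((1-r)t+rs,y)$ is a submersion, so $P_0\sim P_1$ as before.
From $(P_0\omega)(s)=w(s)T\omega$ we get $P_0^{\aj}P_0=T^{\aj}T$. On the other hand
$(P_1\omega)(s)=w(s)p_s^*\omega$, and $p_s$ has degree $-1$ as a map from $W^{op}$ to
$V$. Hence $\langle P_1\omega,\tau P_1\omega'\rangle=-\langle\omega,\tau\omega'\rangle$,
that is, $P_1^{\aj}P_1=-1$. Thus $T^{\aj}T\sim-1$. Finally
$T^{\aj}\sim T^{\aj}TT'\sim-T'$, so $TT^{\aj}\sim-1$.
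\end{proof}

\section{A linear perturbation of the signature operator}
\label{perturb}

The following estimate plays the role of the Lichnerowicz formula. Outside
\S\ref{compare} we only need the case $\lambda=1$, $K'=K$. We write
$|u|^2=\langle u,u\rangle\in\A$.

\begin{lem}\label{estimate}
Let $d$ be an operator on a pre-Hilbert $\A$-module which has an adjoint and satisfies
$d^2=0$. Let $K,K',Y,Y'$ be admissible operators of norm at most $C$. Assume that $K$
and $K'$ anticommute with $d$ and that, for some $\lambda\ge0$,
$$K^2-\lambda=dY+Yd,\qquad KK'+K'K-2=dY'+Y'd .$$
Then there is $c>0$, depending only on $C$, such that $b=d+\alpha K$ satisfies
$$\|(b+b^*)u\|\ge c\,|\alpha|\,\|u\|\qquad\text{for all $u$ and all }\alpha\in[-c,c].$$
\end{lem}

\begin{proof}
Let $\alpha\neq0$ and $\|u\|=1$, and write $\|(b+b^*)u\|=\kappa|\alpha|$. We have to
bound $\kappa$ from below and may assume $\kappa\le1$. Since
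$|(d+d^*)u|^2=|du|^2+|d^*u|^2$, both $\|du\|$ and $\|d^*u\|$ are at most
$(1+2C)|\alpha|$. Hence
$$\langle u,(dY+Yd)u\rangle=\langle d^*u,Yu\rangle+\langle u,Ydu\rangle=O(|\alpha|),$$
and likewise for $Y'$. All implied constants depend only on $C$. As $b^2=\alpha^2K^2$,
\begin{align*}
|(b+b^*)u|^2&=|bu|^2+|b^*u|^2+2\re\langle u,b^2u\rangle\\
&=|bu|^2+|b^*u|^2+2\lambda\alpha^2|u|^2+O(|\alpha|^3).
\end{align*}
The first three terms are positive in $\A$. For $\lambda=1$ we get
$\kappa^2\ge2-O(|\alpha|)$ and are done.

In general we get $\|bu\|,\|b^*u\|\le|\alpha|\bigl(\kappa+O(|\alpha|^{1/2})\bigr)$. The
identity $bK'+K'b=\alpha(KK'+K'K)$ gives
$$2\alpha|u|^2=\langle b^*u,K'u\rangle+\langle u,K'bu\rangle+O(\alpha^2).$$
Taking norms yields $1\le C\kappa+O(|\alpha|^{1/2})$.
\end{proof}

Let $F\colon W\to V$ be a homotopy equivalence, let $p$ be as in Lemma \ref{pullback},
and let $T\sim T_p$. Put $X=V\sqcup W^{op}$ and extend $T$ by zero to an operator on
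$\Omega(X)=\Omega(V)\oplus\Omega(W^{op})$. Thus $T^2=0$. Define
$$S=T+T^{\aj},\qquad K=i\gamma S .$$

\begin{prop}\label{invertible}
The operator $K+K^*$ commutes with $\tau$ if $\dim X$ is odd and anticommutes with
$\tau$ if $\dim X$ is even. For small $\alpha\ne0$ the closure of
$d+d^*+\alpha(K+K^*)$ is invertible.
\end{prop}

\begin{proof}
By \eqref{signs}, $K^{\aj}=(-1)^{m+1}K$ with $m=\dim X$. This gives the first claim.
The chain map $S$ commutes with $\gamma$, and $S^2=T^{\aj}T+TT^{\aj}\sim-1$ by Lemma
\ref{pullback}. So $K$ anticommutes with $d$ and $K^2\sim1$. By Lemma \ref{estimate}
the operator is bounded below on the core $\Omega(X)$. It is regular and selfadjoint,
being a bounded selfadjoint perturbation of $d+d^*$. Hence it is invertible.
\end{proof}

Now let $f\colon M\to N$ be a homotopy equivalence of closed manifolds of odd dimension,
and let $X=N\sqcup M^{op}$. A \emph{trivializing operator} is a bounded selfadjoint
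operator $A$ on the completion of $\Omega(X)$ such that $\D+A$ is invertible. We give
the set of these the norm topology. By the proposition,
$$A_\alpha(T)=\alpha\,\tau(K+K^*)$$
is trivializing for small $\alpha\neq0$. An operator $A$ is \emph{spectrally
concentrated} if $\psi(\D)A=A\psi(\D)=A$ for some even real $\psi\in C_c^\infty(\R)$.

\begin{lem}\label{component}
The operators $A_\alpha(T)$, for all $p$, all $T\sim T_p$ and all sufficiently small
$\alpha\neq0$ of either sign, lie in a single path component $\Co(f)$ of the space of
trivializing operators. This component contains spectrally concentrated operators.
\end{lem}

\begin{proof}
Any two choices $T_0,T_1$ are chain homotopic by Lemma \ref{pullback}. Along
$(1-s)T_0+sT_1$ the homotopy in $K^2\sim1$ can be taken polynomial in $s$, so Lemma
\ref{estimate} applies with one constant $c$ for all $s\in[0,1]$. The path
$e^{i\theta}T$, $\theta\in[0,\pi]$, leaves $K^2$ unchanged and joins $A_\alpha(T)$ to
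$A_\alpha(-T)=A_{-\alpha}(T)$. (A similar rotation of the phase is used in \cite{hr}.)

For the last claim we use the cutoff of \cite[\S9]{ps}. Even functions of $\D$ commute
with $d$, $d^*$, $\tau$ and $\gamma$. Let $\phi\in C_c^\infty(\R)$ be real, even and
equal to $1$ near $0$. Then $1-\phi(\D)=dZ+Zd$, where $Z=d^*g(\D)$ and
$g(t)=(1-\phi(t))/t^2$. Hence
\begin{equation}\label{cutoff}
T=\phi(\D)T_p\,\phi(\D)
\end{equation}
satisfies $T\sim T_p$, and $A_\alpha(T)$ is spectrally concentrated.
\end{proof}

By construction $\Co(f_0)\oplus\Co(f_1)\subset\Co(f_0\sqcup f_1)$.

\section{Relation to the Hilsum--Skandalis perturbation}
\label{compare}

We keep the closed odd-dimensional situation and show that the trivializing operators
used in \cite{wa} belong to $\Co(f)$. We begin with the construction behind them.

Fix an even real $\psi\in C_c^\infty(\R)$. Let $\J$ be the $C^*$-algebra of adjointable
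operators $B$ with $\psi(\D)B=B\psi(\D)=B$. Its elements are smoothing, hence
admissible. Left and right multiplication by $\tau$, $\gamma$ and $d$ are bounded maps
$\J\to\J$, because these operators commute with $\psi(\D)$ and $d\psi(\D)$ is bounded.

Call $(G,b)$ a \emph{symmetric pair} if $G\in\tau+\J$ is selfadjoint and invertible,
$b\in d+\J$, and $Gb=b^*G$. For such a pair put
$$\sigma=G|G|^{-1},\qquad U=|G|^{1/2},\qquad \D(G,b)=U(\sigma b+b\sigma)U^{-1}.$$
By polynomial approximation, $h(G)-h(\tau)\in\J$ for continuous $h$. So
$\sigma,G^{-1}\in\tau+\J$ and $U^{\pm1}\in1+\J$. It follows that $\D(G,b)-\D$ lies in
$\J$ and depends continuously on $(G,b-d)$. The operator $\tilde b=UbU^{-1}$ satisfies
$\tilde b^*=\sigma\tilde b\sigma$. Therefore $\D(G,b)$ is selfadjoint and
\begin{equation}\label{pair}
\D(G,b)=\sigma(\tilde b+\tilde b^*).
\end{equation}

In \cite[\S\S2--3]{wa} one takes $T$ as in \eqref{cutoff} and chooses an operator
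$Y=Y^{\aj}$ of degree $-1$ on the forms on $N$ with $1+T^{\aj}T=dY+Yd$ there. It is
required to be the sum of a spectrally concentrated operator and an operator commuting
with $\D^2$. Thus $T$ and $TY$ lie in $\J$ for a suitable $\psi$. With $R=1+T$ set
$$L=R^{\aj}R+i\alpha\gamma(TY-YT^{\aj}),\qquad G_1=\tau L,\qquad
b_1=d+i\alpha\gamma T^{\aj}.$$
Multiplying out, one finds $L^{\aj}=L$ and $Lb_1=b_1^{\aj}L$. Since $R$ is invertible,
$(G_1,b_1)$ is a symmetric pair for small $\alpha$. In the notation of \cite[\S3]{wa},
$L=\mathcal L_{\alpha,1}$ and $ib_1=\delta_\alpha$, and the perturbation
$A(f)_{\alpha,1,\varepsilon}$ defined there is
$$A^{HS}_\alpha=\D(G_1,b_1)-\D .$$

\begin{prop}\label{same}
For small $\alpha\neq0$ of either sign, $A^{HS}_\alpha\in\Co(f)$.
\end{prop}

\begin{proof}
We have $\D(\tau,d+\alpha K)=\D+A_\alpha(T)$. We will join $(\tau,d+\alpha K)$ to
$(G_1,b_1)$ by symmetric pairs $(G,b)$ for which $G^{\pm1}$ is uniformly bounded and
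$$b=d+\alpha\hat K+O(\alpha^2),$$
where $\hat K$ satisfies the hypotheses on $K$ in Lemma \ref{estimate} with a uniform
$C$. These hypotheses survive conjugation of all operators by $U$. So by \eqref{pair}
the operators $\D(G,b)$ are bounded below by $c|\alpha|-O(\alpha^2)$. For small
$\alpha\ne0$ they are then all invertible, which proves the proposition.

First let $R_s=1+sT$, $s\in[0,1]$. This chain map has the inverse $1-sT$. The symmetric
pairs
$$\bigl(R_s^*\tau R_s,\ R_s^{-1}(d+\alpha K)R_s\bigr)$$
have the required form, with $\hat K=R_s^{-1}KR_s$ and $\lambda=1$. They lead to the
pair $G_0=\tau R^{\aj}R$, $b_0=d+\alpha R^{-1}KR$.

Next interpolate the symmetric operators $G$ and $Gb$ linearly:
$$G_s=(1-s)G_0+sG_1,\qquad b_s=G_s^{-1}\bigl((1-s)G_0b_0+sG_1b_1\bigr).$$
Since $G_1-G_0=O(|\alpha|)$, these are symmetric pairs, and
$$b_s=d+\alpha K_s+O(\alpha^2),\qquad K_s=i\gamma S_s,\qquad
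S_s=(1-s)R^{-1}SR+sT^{\aj}.$$
Let $J$ be $1$ on $\Omega(N)$ and $-1$ on $\Omega(M^{op})$. By Lemma \ref{pullback},
$$RT^{\aj}R^{-1}=T^{\aj}-TT^{\aj}T+TT^{\aj}-T^{\aj}T\sim S+J .$$
Hence $RS_sR^{-1}\sim S+sJ$. From $SJ=-JS$ and $S^2\sim-1$ we conclude that
$$K_s^2\sim1-s^2,\qquad K_sK_0+K_0K_s\sim2,$$
with homotopies polynomial in $s$. So Lemma \ref{estimate} applies to $K_s$, with
$K'=K_0$ and $\lambda=1-s^2$.
\end{proof}

\section{$\rho$-forms on the structure set}
\label{rho}

\subsection{The vanishing theorem}

Let $X$ have even dimension. On the end we write $(\omega_0,\omega_1)$ for
$\omega_0+dx\wedge\omega_1$, and we mark operators on $\ra X$ by an index $\ra$. Then
\begin{gather*}
\tau(\omega_0,\omega_1)=(\tau_\ra\omega_1,\tau_\ra\omega_0),\qquad
c(dx)(\omega_0,\omega_1)=(-\omega_1,\omega_0),\qquad
\gamma=\gamma_\ra\oplus(-\gamma_\ra),\\
\D=c(dx)\ra_x+(d_\ra+d_\ra^*)\oplus(-d_\ra-d_\ra^*).
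\end{gather*}
The map $\Phi\omega=\frac1{\sqrt2}(\tau_\ra\omega,\omega)$ is an isometry onto the
positive eigenspace of $\tau$. If $B$ commutes with $\tau_\ra$, then
\begin{equation}\label{end}
(B\oplus(-B))\,\Phi=-c(dx)\,\Phi\,\tau_\ra B .
\end{equation}
In particular $\D^+=c(dx)\Phi(\ra_x-\D_\ra)\Phi^{-1}$ on the end.

Let $\chi$ be a smooth function of $x$ which vanishes for $x\le\frac12$ and equals $1$
for $x\ge1$, extended by zero to $\hat X$. For a trivializing operator $A$ of $\D_\ra$
the operator
$$\D(A)^+=\D^+-\chi\,c(dx)\,\Phi A\Phi^{-1}$$
is Fredholm from the Sobolev module $H^1$ to $L^2$ \cite[\S3]{waaps}. We denote its
index by $\ind(X,A)\in K_0(\A)$. The index is constant along norm continuous paths of
trivializing operators. By Rellich's lemma it is also unchanged if we add to $\D(A)^+$
an adjointable operator on $L^2$ that annihilates all forms supported outside some
compact set.

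\begin{ddd}
Let $F\colon W\to V$ be a map of even-dimensional manifolds such that $\ra F$ is a
homotopy equivalence. We set
$$\ind(F)=\ind(V\sqcup W^{op},A),\qquad A\in\Co(\ra F).$$
\end{ddd}

In view of Prop.~\ref{same}, the following is \cite[Theorem 8.4]{wa}.

\begin{theorem}\label{vanish}
If $F$ is a homotopy equivalence, then $\ind(F)=0$ for any choice of metrics.
\end{theorem}

\begin{proof}
Take $T=T_p$ for a submersive family $p$ containing $F$. Its restriction to the boundary
is a submersive family containing $\ra F$ and defines an operator $T_\ra$. Both $T$ and
$T^{\aj}$ respect the splitting of $L^2$-forms into forms on the compact part and forms
on the end. On the end they equal $T_\ra\oplus T_\ra$ and
$T_\ra^{\aj}\oplus T_\ra^{\aj}$. So $K=K_\ra\oplus(-K_\ra)$ there, and \eqref{end} gives
$$\alpha(K+K^*)\Phi=-c(dx)\,\Phi A_\alpha(T_\ra).$$
Thus $\D(A_\alpha(T_\ra))^+$ and $(\D+\alpha(K+K^*))^+$ differ by a bounded operator
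which annihilates the forms supported in $\{x\ge1\}$. The second operator is invertible
by Prop.~\ref{invertible}.
\end{proof}

\subsection{The $\rho$-form}

We use the coefficients of \cite[\S4]{wa}. Thus $\Ai$ is the projective limit of a
sequence of continuous inclusions of unital involutive Banach algebras
$\dots\subset\A_1\subset\A_0=\A$. Each $\A_j$ contains $\pi(\mathbb C\Gamma)$, contains
$\Ai$ densely, and is closed under holomorphic functional calculus in $\A$. Let
$(\Oi\Ai,\mathrm d)$ be the completed universal differential algebra, or its quotient by
a closed homogeneous involutive differential ideal. Let $\Oi^{<e>}\Ai$ be the closed
subalgebra generated by the forms $\pi(g_0)\,\mathrm d\pi(g_1)\cdots\mathrm d\pi(g_k)$
with $\pi(g_0\cdots g_k)=1$. Put
$$\Q=\Oi\Ai\big/\,\overline{[\Oi\Ai,\Oi\Ai]_s+\mathrm d\Oi\Ai+\Oi^{<e>}\Ai}\,.$$
The Karoubi Chern character induces a homomorphism $\ch\colon K_0(\A)\to\Q$.

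Let $N$ be closed and of odd dimension. Fix a finite partition of unity $(\chi_k^2)$
subordinate to local trivializations of $\tilde N$ with transition functions $g_{kl}$.
The bundle $\F$ is the range of the projection $P=(\chi_k\chi_l\,\pi(g_{kl}))_{k,l}$, and
$P\mathrm dP$ is a connection on it in the direction of $\Ai$. A manifold with a map to
$N$ is given the pulled back covering and connection. The map is assumed to be
independent of $x$ near the boundary.

For a closed odd-dimensional manifold over $N$ and a spectrally concentrated
trivializing operator $A$, the $\eta$-form $\eta(\D,A)$ is defined in \cite[\S5 and
Def.~9.5]{waaps}. It is additive under disjoint unions. For an even-dimensional manifold
$X$ over $N$ and such an operator $A$ on $\ra X$, the Atiyah--Patodi--Singer theorem
\cite[Theorem 9.4 and the remarks after Def.~9.5]{waaps} states that
$$\ch\ind(X,A)=(2\pi i)^{-\dim X/2}\int_XL(X)\ch(\F)-\eta(\D_\ra,A)$$
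modulo the closure of the span of supercommutators and exact forms. Here $L(X)$ is the
Hirzebruch form, and $\ch(\F)$ is a series in the forms
$\operatorname{tr}P((d+\mathrm d)P)^{2j}$. In each monomial of such a trace the group
elements multiply to $g_{k_0k_1}g_{k_1k_2}\cdots g_{k_{2j}k_0}=e$. So, as in \cite{lo},
the integral lies in $\Oi^{<e>}\Ai$, and
\begin{equation}\label{aps}
\ch\ind(X,A)=-\eta(\D_\ra,A)\quad\text{in }\Q .
\end{equation}

\begin{ddd}
For a homotopy equivalence $f\colon M\to N$ let $\rho(f)\in\Q$ be the class of
$\eta(\D,A)$ on $N\sqcup M^{op}$, where $A\in\Co(f)$ is spectrally concentrated.
\end{ddd}

We write $f^{op}\colon M^{op}\to N^{op}$ for $f$ with both orientations reversed.

\begin{cor}\label{structure}
The class $\rho(f)$ is independent of $A$ and of the metrics, and it equals the
$\rho$-form of \cite[\S4]{wa}. It induces a map
$$\rho^{\surg}\colon\surg(N)\to\Q,\qquad[(M,f)]\mapsto\rho(f).$$
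Moreover $\rho(f^{op})=-\rho(f)$ and $\rho(\id_N)=0$.
\end{cor}

\begin{proof}
Suppose that $f_0$ and $f_1$ define the same element of $\surg(N)$. This means that
there is a homotopy equivalence $F\colon W\to[0,1]\times N$ with
$\ra F=f_1\sqcup f_0^{op}$. Choose metrics and operators $A$ for $f_1$ and for
$f_0^{op}$ independently, and extend the metrics to the interior. Theorem \ref{vanish}
and \eqref{aps} give
$$\rho(f_1)+\rho(f_0^{op})=0$$
for all these choices. For $F=\id\times f$ this shows that $\rho(f)$ is independent of
the choices and that $\rho(f^{op})=-\rho(f)$. For general $F$ it then gives
$\rho(f_1)=\rho(f_0)$.

The $\rho$-form of \cite{wa} is the class of
$\frac12\bigl(\eta(\D,A^{HS}_\alpha)+\eta(\D,A^{HS}_{-\alpha})\bigr)$ for small
$\alpha\ne0$. By Prop.~\ref{same} both $\eta$-forms represent $\rho(f)$.

Finally, $\id_N$ and $\id_N^{op}$ lead to the same manifold $N\sqcup N^{op}$. Take the
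constant family for both. If $T$ is the operator belonging to $\id_N$, then $-T^{\aj}$
is the one belonging to $\id_N^{op}$, so the two operators $K$ differ by a sign. By Lemma
\ref{component}, $\Co(\id_N)=\Co(\id_N^{op})$. Hence
$\rho(\id_N)=\rho(\id_N^{op})=-\rho(\id_N)$.
\end{proof}

\section{The action of the $L$-group}
\label{action}

The index of the signature operator of a closed even-dimensional manifold vanishes in
$K_0(\A)$ if the manifold bounds over $B\Gamma$; see for example \cite{hi}. We transfer
this to manifolds with boundary by the cut-and-paste argument of Bunke \cite{bu}.

\begin{lem}\label{bordism}
Let $X$, $X'$ be even-dimensional manifolds with the same Riemannian boundary and the
same covering over it. If $X\cup_\ra X'^{op}$ bounds over $B\Gamma$, then
$\ind(X,A)=\ind(X',A)$ for every trivializing operator $A$.
\end{lem}

\begin{proof}
The manifolds
$$\hat X\sqcup(X'\cup_\ra X'^{op})\qquad\text{and}\qquad
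\hat X'\sqcup(X\cup_\ra X'^{op})$$
are assembled from the same pieces: $X$, $X'$, $X'^{op}$ and the end. Let
$[-\delta,0]\times\ra X$ be a product collar in both $X$ and $X'$. Choose a smooth map
$u\colon[-\delta,0]\to U(2)$ which equals $1$ near $-\delta$ and
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ near $0$. Apply $u(x)$ to
the pair of restrictions of a form to the two collars, and leave the form unchanged
elsewhere. This defines a unitary from the smooth forms on the first manifold onto those
on the second. It commutes with $\tau$. It intertwines the two operators
$\D(A)\oplus\D$ up to the compactly supported bundle map $c(dx)\,\ra_xu$. So their
indices agree. The closed components bound over $B\Gamma$ and contribute zero.
\end{proof}

From now on $N$ is closed and connected, of odd dimension $n\ge5$, and $\Gamma=\pi_1(N)$.
By a \emph{surgery problem} we mean a normal map $F\colon W\to V$ of degree one between
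$(n+1)$-manifolds over $B\Gamma$, not necessarily connected, such that $\ra F$ is a
homotopy equivalence. It has an obstruction $\theta(F)$ in the ($h$-decorated) group
$L_{n+1}(\Z\Gamma)$. We use the following classical facts \cite[Theorems 3.2 and 5.8,
Ch.~9 and 10]{wall}.
\begin{itemize}
\item[(a)] The obstruction is additive under disjoint unions. It does not change if $F$
is composed with a homotopy equivalence $V\to V'$ over $B\Gamma$.
\item[(b)] If $\theta(F)=0$, then surgeries over $B\Gamma$ in the interiors of $V$ and
$W$ lead to a homotopy equivalence $F'\colon W'\to V'$ with $\ra F'=\ra F$.
\item[(c)] For $a\in L_{n+1}(\Z\Gamma)$ and $[(M,f)]\in\surg(N)$ there is a surgery
problem $F\colon W\to[0,1]\times M$ with $\theta(F)=a$ and
$\ra F=\ra_1F\sqcup(\ra_0F)^{op}$, where $\ra_0F$ is a diffeomorphism. The action on the
structure set is given by $a\cdot[(M,f)]=[(\ra_1W,f\circ\ra_1F)]$.
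\end{itemize}
In (b), simultaneous surgeries on $0$-spheres and circles first make $V$ connected with
fundamental group $\Gamma$, as in the proof of \cite[Theorem 9.4]{wall}. The remaining
surgeries take place in $W$.

\begin{theorem}\label{main}
There is a unique homomorphism
$$\sign^L\colon L_{n+1}(\Z\Gamma)\to K_0(\A)$$
such that $\sign^L(\theta(F))=\ind(F)$ for every surgery problem $F\colon W\to V$. For
small $\alpha\neq0$ it satisfies
\begin{equation}\label{wahl}
\sign^L(\theta(F))=\ind(V\sqcup W^{op},A^{HS}_{\alpha})
=\ind(V\sqcup W^{op},A^{HS}_{-\alpha}),
\end{equation}
where $A^{HS}_{\pm\alpha}$ belongs to $\ra F$. For all $a\in L_{n+1}(\Z\Gamma)$ and
$[(M,f)]\in\surg(N)$,
$$\rho^{\surg}(a\cdot[(M,f)])-\rho^{\surg}([(M,f)])=-\ch\sign^L(a)\quad\text{in }\Q .$$
\end{theorem}

\begin{proof}
Suppose that $\theta(F)=0$, and let $F'$ be as in (b). The traces of the surgeries show
that Lemma \ref{bordism} applies to $V\sqcup W^{op}$ and $V'\sqcup W'^{op}$. Together
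with Theorem \ref{vanish} it gives $\ind(F)=\ind(F')=0$, for any metrics.

Now let $\theta(F_0)=\theta(F_1)=a$. By (c) there is $F_2$ with $\theta(F_2)=-a$. By (a)
and the first step,
$$\ind(F_0)+\ind(F_2)=0=\ind(F_1)+\ind(F_2).$$
So $\ind(F)$ depends only on $\theta(F)$. Since $\theta$ is onto and both $\theta$ and
$\ind$ are additive, we obtain the homomorphism $\sign^L$. Equation \eqref{wahl} follows
from Prop.~\ref{same}.

Finally take $F$ as in (c). By (a), the composite
$(\id\times f)\circ F\colon W\to[0,1]\times N$ also has obstruction $a$. Its boundary is
$(f\circ\ra_1F)\sqcup(f\circ\ra_0F)^{op}$. Hence, by \eqref{aps} and
Cor.~\ref{structure},
$$-\ch\sign^L(a)=\rho(f\circ\ra_1F)-\rho(f\circ\ra_0F).$$
The map $f\circ\ra_1F$ represents $a\cdot[(M,f)]$. The map $f\circ\ra_0F$ represents
$[(M,f)]$, because $\ra_0F$ is a diffeomorphism.
\end{proof}

The map of \cite[Theorem 9.1]{wa} is defined as the mean of the two indices in
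\eqref{wahl}. It is therefore the composite of $\sign^L$ with
$K_0(\A)\to K_0(\A)\otimes\Z[\frac12]$, and that theorem follows. The vanishing of
$\rho(\id_N)$ was left open in \cite[\S9]{wa}. It shows that the square in the
introduction commutes as it stands if the upper map is $a\mapsto a\cdot[(N,\id_N)]$.

\end{document}
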